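\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dto}{\overset{\mathrm d}{\longrightarrow}}

\begin{document}

\begin{center}
{\Large\bf A short proof of the limit theorems for drift\\[1mm]
estimators in a stable Cox-Ingersoll-Ross model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\textit{Abstract:} Li and Ma found the limit laws of the weighted and
unweighted conditional least squares estimators of the drift of a stable
Cox-Ingersoll-Ross model observed at low frequency. We derive their
theorems from the one-step characteristic function of the model, using a
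telescoping sum and a Taylor expansion. No point processes, joint regular
variation or mixing rates are needed. For the unweighted estimators the
proof covers every stability index $1<\alpha<2$, including the range
$\alpha\ge(1+\sqrt5)/2$ that they left open. We also show that those
estimators are strongly consistent.
\end{quote}

\section{Introduction}

The \textit{stable Cox-Ingersoll-Ross model} (SCIR-model) is a heavy
tailed version of the interest rate model of Cox et al.\ (1985). Fix
$a,b,\sigma>0$ and $1<\alpha\le2$. Let $\{Z_t\}$ be the spectrally
positive stable process with
$\E e^{-\lambda Z_t}=e^{t\lambda^\alpha/\alpha}$, which is a standard
Brownian motion if $\alpha=2$. The model is the nonnegative solution of
\begin{equation}\label{1.1}
dX_t=(a-bX_t)\,dt+\sigma X_{t-}^{1/\alpha}\,dZ_t.
\end{equation}
Strong existence and pathwise uniqueness, also for $a=0$, were proved by
Fu and Li (2010). The law of $X_0\ge0$ is arbitrary.

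\textit{Conditional least squares estimators} (CLSEs) go back to Klimko
and Nelson (1978). Their \textit{weighted} versions (WCLSEs) were studied
by Wei and Winnicki (1990) for branching processes with immigration, and
Overbeck and Ryd\'en (1997) treated estimators of both kinds for
\eqref{1.1} with $\alpha=2$. To define them from the observations
$X_0,\dots,X_n$, write
\begin{equation}\label{1.2}
\gamma=e^{-b},\qquad \rho=ab^{-1}(1-\gamma),\qquad
\varepsilon_k=X_k-\gamma X_{k-1}-\rho.
\end{equation}
The CLSEs $(\hat\gamma_n,\hat\rho_n)$ and the WCLSEs
$(\check\gamma_n,\check\rho_n)$ are the respective minimizers in
$(\gamma,\rho)$ of
\begin{equation}\label{1.3}
\sum_{k=1}^n(X_k-\gamma X_{k-1}-\rho)^2
\quad\text{and}\quad
\sum_{k=1}^n\frac{(X_k-\gamma X_{k-1}-\rho)^2}{1+X_{k-1}}.
\end{equation}
Substituting them in $b=-\log\gamma$ and $a=\rho b/(1-\gamma)$ gives
$(\hat b_n,\hat a_n)$ and $(\check b_n,\check a_n)$. We shall see that,
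almost surely, all of these are well defined for large $n$.

The main result of Li and Ma (2013, Theorems 5.2--5.5) has two parts.
First, the WCLSEs are strongly consistent, and
$n^{(\alpha-1)/\alpha}(\check b_n-b,\check a_n-a)$ has an explicit
$\alpha$-stable limit for $1<\alpha\le2$. Second, the CLSEs are weakly
consistent, and $n^{(\alpha-1)/\alpha^2}(\hat b_n-b,\hat a_n-a)$ has an
explicit limit of ratio type for $1<\alpha<(1+\sqrt5)/2$. The range
$(1+\sqrt5)/2\le\alpha<2$ is posed there as an open problem. Their proof
establishes geometric mixing, joint regular variation of three sequences
and anticlustering estimates. It then applies the point process theorem of
Basrak and Segers (2009) and removes a truncation. Barczy et al.\ (2021)
later used a modified point process argument for a related Galton-Watson
model. We know of no other proof for the SCIR-model.

We give a direct proof of both parts, with the same limit laws; see
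Theorems~\ref{t4.1} and~\ref{t4.2}. For the CLSEs we obtain the limit law
for all $1<\alpha<2$, and strong consistency for all $1<\alpha\le2$.

The characteristic function of a sum along a Markov chain is given by the
$n$th power of a contraction $T_n$. To find its limit it is enough to
exhibit functions $h_n\to1$ for which $n(T_nh_n-h_n)$ converges in $L^1$.
For the WCLSEs we take $h_n=1$. For the CLSEs we take an explicit
exponential, which accounts for the whole geometric decay of the process
after a large jump. Only one transition of the chain then has to be
estimated. The golden ratio arises in the earlier proof when the small
summands $X_{k-1}\varepsilon_k$ are bounded by their absolute values, and
that step does not occur here.

The tools have well-known origins. Lemma~\ref{t3.1} is a discrete form of
the perturbed test function method of Kurtz (1973). Rescaled
eigenfunctions of Fourier operators were used by Buraczewski et al.\
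(2010) and Mirek (2011) to prove stable limit theorems for stochastic
recursions. Our $h_n$ plays the same role, but we do not need their
spectral perturbation theory. For stable limits obtained from conditional
characteristic functions, in the spirit of Theorem~\ref{t3.2}, see El
Machkouri et al.\ (2020). Coupling by extinction is also the way Li and Ma
(2013) reduce to the stationary case. None of the results of those papers
is used below. Beyond the well-posedness of \eqref{1.1}, we rely only on
textbook probability. The estimation of $\sigma$ from high frequency data
is a separate question, which we do not consider.

Section 2 collects what we need about the transition law. Section 3
contains the limit theorems for partial sums, and Section 4 applies them
to the estimators.

\medskip

\textbf{Notation.}~ We write $\PP_x$ and $\E_x$ when $X_0=x$, and put
$Pf(x)=\E_xf(X_1)$. Let $a_n=n^{1/\alpha}$ and $c_n=a_n^{1+1/\alpha}$.
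Complex powers take their principal values. Let
$\psi(\theta)=(-i\theta)^\alpha$ for $\theta\in\R$, so that
$\operatorname{Re}\psi(\theta)<0$ if $\theta\ne0$. For $\alpha<2$,
\[
\psi(\theta)=\int(e^{i\theta z}-1-i\theta z)\,\nu(dz),\qquad
\nu(dz)=\frac{1_{\{z>0\}}\,dz}{\Gamma(-\alpha)z^{\alpha+1}}.
\]
The integral of $f$ against $\nu$ is written $\nu(f)$, and likewise for
other measures. Constants $C$ may depend on the model and on fixed numbers
$\beta,\lambda_1,\lambda_2$, but not on $n$, $x$ or other variables.

\section{The transition law and ergodicity}

In this section, we read off some estimates from the Laplace transform of
$X_t$. For $\lambda\ge0$, the equation
$\dot v=-bv-\sigma^\alpha v^\alpha/\alpha$ with $v_0=\lambda$ has the
solution
\begin{equation}\label{2.1}
v_t(\lambda)=\lambda e^{-bt}
\big(1+\kappa_t\lambda^{\alpha-1}\big)^{-1/(\alpha-1)},\qquad
\kappa_t=\frac{\sigma^\alpha}{\alpha b}\big(1-e^{-(\alpha-1)bt}\big).
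\end{equation}
The generator of \eqref{1.1} multiplies $e^{-\lambda x}$ by
$x(b\lambda+\sigma^\alpha\lambda^\alpha/\alpha)-a\lambda$. So It\^o's
formula shows that
$\exp\{-X_sv_{t-s}(\lambda)-a\int_0^{t-s}v_r(\lambda)dr\}$,
$0\le s\le t$, is a bounded martingale. This gives the classical formula
of Kawazu and Watanabe (1971):
\begin{equation}\label{2.2}
\E_xe^{-\lambda X_t}
=\exp\Big\{-xv_t(\lambda)-a\int_0^tv_s(\lambda)\,ds\Big\}.
\end{equation}
If $\operatorname{Re}\lambda\ge0$, then
$\operatorname{Re}\lambda^{\alpha-1}\ge0$. Hence \eqref{2.2}, with $v_t$
given by \eqref{2.1}, extends to that half-plane by analyticity and
continuity. Set
\[
p(t)=\frac{\kappa_te^{-bt}}{\alpha-1}
=\frac{\sigma^\alpha(e^{-bt}-e^{-\alpha bt})}{\alpha(\alpha-1)b},
\qquad p=p(1),\qquad q=a\int_0^1p(t)\,dt.
\]

\begin{lemma}\label{t2.1}
For $x\ge0$ and $\theta\in\R$ we have
$\E_xe^{i\theta\varepsilon_1}=e^{\Psi_x(\theta)}$, where
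\begin{equation}\label{2.3}
|\Psi_x(\theta)-(q+px)\psi(\theta)|
\le C(1+x)\big(|\theta|^\alpha\wedge|\theta|^{2\alpha-1}\big).
\end{equation}
Moreover, $\E_x\varepsilon_1=0$ and, for $r>0$ and $0<\beta<\alpha$,
\begin{equation}\label{2.4}
\PP_x(|\varepsilon_1|>r)\le C(1+x)r^{-\alpha},\qquad
\E_x|\varepsilon_1|^\beta\le C(1+x)^{\beta/\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\lambda=-i\theta$ and $d_t=\lambda e^{-bt}-v_t(\lambda)$. By
\eqref{1.2} and \eqref{2.2} we can take
$\Psi_x(\theta)=xd_1+a\int_0^1d_t\,dt$. Let $m=1/(\alpha-1)$. The first
two derivatives of $(1+z)^{-m}$ are bounded on $\operatorname{Re}z\ge0$,
so there
\[
|1-(1+z)^{-m}-mz|\le C(|z|\wedge|z|^2).
\]
With $z=\kappa_t\lambda^{\alpha-1}$ this yields
$|d_t-p(t)\psi(\theta)|\le C(|\theta|^\alpha\wedge|\theta|^{2\alpha-1})$,
and \eqref{2.3} follows.

Note that $\operatorname{Re}\Psi_x\le0$, and that $|e^z-e^w|\le|z-w|$ on
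the left half-plane. The truncation inequality for characteristic
functions therefore gives
\[
\PP_x(|\varepsilon_1|>r)
\le\frac r2\int_{-2/r}^{2/r}|\Psi_x(\theta)|\,d\theta
\le C(1+x)r^{-\alpha}.
\]
Integrating $1\wedge C(1+x)r^{-\alpha}$ against $\beta r^{\beta-1}dr$
gives the moment bound. The mean is zero because
$\Psi_x(\theta)=o(\theta)$ as $\theta\to0$.
\end{proof}

\begin{lemma}\label{t2.2}
Let $\alpha<2$ and $\eta_n=(\rho+\varepsilon_1)/a_n$. Then
$n\E_x(|\eta_n|\wedge\eta_n^2)\le C(1+x)$. If continuous functions $G_n$
on $\R$ converge locally uniformly to $G$ and satisfy
$|G_n(z)|\le C(|z|\wedge z^2)$, then for each $x\ge0$,
\[
n\E_xG_n(\eta_n)\to(q+px)\,\nu(G).
\]
\end{lemma}

\begin{proof}
The tail bound in \eqref{2.4} also holds for $\rho+\varepsilon_1$, being
trivial for $r\le2\rho$. Thus $n\PP_x(|\eta_n|>r)\le C(1+x)r^{-\alpha}$.
By integration, for $0<\delta\le1$,
\begin{equation}\label{2.5}
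n\E_x\big[\eta_n^2;|\eta_n|\le\delta\big]
+n\E_x\big[|\eta_n|;|\eta_n|>1/\delta\big]
\le C(1+x)(\delta^{2-\alpha}+\delta^{\alpha-1}).
\end{equation}
The case $\delta=1$ is the first assertion.

Fix $x$. The compound Poisson law with L\'evy measure
$n\PP_x(\varepsilon_1/a_n\in\cdot)$ has characteristic exponent
$n(e^{\Psi_x(\theta/a_n)}-1)$, which tends to $(q+px)\psi(\theta)$ by
\eqref{2.3}. Weak convergence of infinitely divisible laws implies vague
convergence of their L\'evy measures on $\R\setminus\{0\}$ (Sato, 1999,
Theorem 8.7). As $\rho/a_n\to0$, it follows that
$n\PP_x(\eta_n\in\cdot)\to(q+px)\nu$ vaguely on that set. This proves the
second assertion with both integrals restricted to
$\{\delta<|z|\le1/\delta\}$. Now let $\delta\to0$ and use \eqref{2.5}.
\end{proof}

\begin{proposition}\label{t2.3}
The chain $\{X_k:k=0,1,\dots\}$ has the following properties.
\begin{enumerate}
\item[\rm(i)] It has a stationary law $\mu$ with mean $a/b$ and finite
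moments of all orders $\beta\in(0,\alpha)$, and $\mu$ is not a point mass.
\item[\rm(ii)] Two copies with arbitrary initial laws can be coupled so
that, almost surely, they agree for all large $k$.
\item[\rm(iii)] If $f\in L^1(\mu)$, then $P^mf\to\mu(f)$ in $L^1(\mu)$,
and $n^{-1}\sum_{k=1}^nf(X_{k-1})\to\mu(f)$ almost surely for every
initial law.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{2.1}, the integral $a\int_0^\infty v_s(\lambda)ds$ is
strictly less than $\lambda a/b$ for $\lambda>0$, and is asymptotic to it
as $\lambda\downarrow0$. Letting $t\to\infty$ in \eqref{2.2}, we see that
$X_t$ converges in law to some $\mu$ with mean $a/b$, which is not a point
mass. It is stationary since $v_s\circ v_t=v_{s+t}$. If $X_0$ has law
$\mu$ and $1\le\beta<\alpha$, then
\[
X_k-\gamma^kX_0=\sum_{j=1}^k\gamma^{k-j}(\rho+\varepsilon_j)
\]
is bounded in $L^\beta$ by \eqref{2.4} and Minkowski's inequality. Its law
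tends to $\mu$, so Fatou's lemma gives the moments.

(ii) Let $X^0$ be the model started at $0$, and let $Y$ be an independent
solution of \eqref{1.1} with $a=0$. By \eqref{2.2}, the sum $X^0_k+Y_k$ is
a copy of the chain started at $Y_0$. Zero is absorbing for $Y$, and
letting $\lambda\to\infty$ in \eqref{2.2} gives
\[
\PP(Y_k=0)=\E\exp\big\{-Y_0e^{-bk}\kappa_k^{-1/(\alpha-1)}\big\}\to1.
\]
So it suffices to use the same $X^0$ for both copies.

(iii) For bounded $f$, (ii) gives $P^mf\to\mu(f)$ pointwise, hence in
$L^1(\mu)$. This extends to all $f$ because $P$ is a contraction. By (ii)
again, a shift-invariant event has the same probability from every
starting point. By the Markov property it is then independent of each
$(X_0,\dots,X_k)$, and so is trivial. Birkhoff's theorem gives the last
claim for the stationary chain, and (ii) gives it in general.
\end{proof}

\section{Test functions and partial sums}

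In this section, we find the limit laws of the sums that make up the
estimators. The normalizing constants tend to infinity, so finitely many
summands do not matter. By Proposition~\ref{t2.3}(ii), Theorems~\ref{t3.2}
and~\ref{t3.3} hold for every initial law once they hold for $\mu$. We
therefore take the chain to be stationary in this section, and write
$\|\cdot\|$ for the norm of the complex space $L^1(\mu)$.

\begin{lemma}\label{t3.1}
Let $\varphi_n$ be real Borel functions on $\R_+\times\R$ that tend to
zero pointwise, and put
$T_ng(x)=\E_x[e^{i\varphi_n(x,\varepsilon_1)}g(X_1)]$. Suppose that, in
$L^1(\mu)$,
\[
h_n\to1\quad\text{and}\quad n(T_nh_n-h_n)\to f.
\]
Then
$\E\exp\{i\sum_{k=1}^n\varphi_n(X_{k-1},\varepsilon_k)\}\to e^{\mu(f)}$.
\end{lemma}

\begin{proof}
By the Markov property the expectation equals $\mu(T_n^n1)$. Since
$|T_ng|\le P|g|$, each $T_n$ is a contraction. Dominated convergence gives
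$\|T_ng-Pg\|\to0$ for every $g\in L^1(\mu)$.

Fix $m$, and put $c=\mu(f)$, $g=f+Pf+\dots+P^{m-1}f$ and $H_n=h_n+g/n$.
Then $H_n\to1$ and
\[
n(T_nH_n-e^{c/n}H_n)\to f+Pg-g-c=P^mf-c
\]
in $L^1(\mu)$. From the telescoping sum
\[
T_n^nH_n-e^cH_n
=\sum_{j=0}^{n-1}e^{cj/n}\,T_n^{n-1-j}(T_nH_n-e^{c/n}H_n)
\]
we get $\limsup_n\|T_n^n1-e^c\|\le e^{|c|}\|P^mf-c\|$. This bound tends to
zero as $m\to\infty$ by Proposition~\ref{t2.3}(iii).
\end{proof}

\begin{theorem}\label{t3.2}
For $1<\alpha\le2$ we have
\[
\frac1{a_n}\sum_{k=1}^n
\Big(\varepsilon_k,\frac{\varepsilon_k}{1+X_{k-1}}\Big)\dto(U_1,U_2),
\]
where the limit is the $\alpha$-stable vector given by
\begin{equation}\label{3.1}
\E e^{i\lambda_1U_1+i\lambda_2U_2}
=\exp\Big\{\int(q+px)\,
\psi\Big(\lambda_1+\frac{\lambda_2}{1+x}\Big)\,\mu(dx)\Big\}.
\end{equation}
\end{theorem}

\begin{proof}
Let $w(x)=\lambda_1+\lambda_2/(1+x)$ and $\varphi_n(x,z)=w(x)z/a_n$. By
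\eqref{2.3},
\[
n(T_n1-1)(x)=n\big(e^{\Psi_x(w(x)/a_n)}-1\big)\to(q+px)\psi(w(x)),
\]
and the left side has modulus at most $C(1+x)$. So Lemma~\ref{t3.1}
applies with $h_n=1$. The exponent in \eqref{3.1} is continuous and
positively homogeneous of degree $\alpha$, and L\'evy's continuity theorem
finishes the proof.
\end{proof}

For the unweighted sums we use, for $(\lambda_1,\lambda_2)\in\R^2$, the
test function
\begin{equation}\label{3.2}
h(y)=\exp\Big\{\frac{i\lambda_1y^2}{1-\gamma^2}
+\frac{p\psi(\lambda_2)|y|^{\alpha+1}}{1-\gamma^{\alpha+1}}\Big\},
\qquad y\in\R.
\end{equation}
To see where it comes from, think of the chain as descending from a large
state $a_ny$ through the states $a_n\gamma^jy$. Step $j$ then contributes
about
$\exp\{i\lambda_1(\gamma^jy)^2+p\psi(\lambda_2)(\gamma^jy)^{\alpha+1}\}$
to the characteristic function, and $h(y)$ is the product of these
factors. The proof needs only the exact identity \eqref{3.4} below.

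\begin{theorem}\label{t3.3}
For $1<\alpha<2$ we have
\[
\Big(\frac1{a_n^2}\sum_{k=1}^nX_{k-1}^2,\
\frac1{c_n}\sum_{k=1}^nX_{k-1}\varepsilon_k\Big)\dto(S_1,S_2),
\]
where $S_1>0$ almost surely and
\begin{equation}\label{3.3}
\E e^{i\lambda_1S_1+i\lambda_2S_2}
=\exp\big\{(q+pab^{-1})\,\nu(h-1)\big\}.
\end{equation}
\end{theorem}

\begin{proof}
Fix $(\lambda_1,\lambda_2)$ with $\lambda_2\ne0$. Then $h$ is $C^2$, with
$|h|\le1$, $h(0)=1$ and $h'(0)=0$. Since
$\operatorname{Re}\psi(\lambda_2)<0$, the functions $h,h',h''$ decay
faster than any power. In particular, uniformly in $u$,
\[
R(u,z):=h(u+z)-h(u)-h'(u)z
\quad\text{satisfies}\quad |R(u,z)|\le C(|z|\wedge z^2).
\]
We apply Lemma~\ref{t3.1} with
$\varphi_n(x,z)=\lambda_1x^2/a_n^2+\lambda_2xz/c_n$ and
$h_n(x)=h(x/a_n)$. Bounded convergence gives $\|h_n-1\|\to0$. Abbreviate
\[
y=x/a_n,\qquad \theta=\lambda_2x/c_n=\lambda_2ya_n^{-1/\alpha}.
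\]
Then $x\psi(\theta)=\psi(\lambda_2)y^{\alpha+1}$, and so
\begin{equation}\label{3.4}
h(y)=e^{i\lambda_1y^2}e^{px\psi(\theta)}h(\gamma y).
\end{equation}
Under $\PP_x$ we have $X_1/a_n=\gamma y+\eta_n$. Expanding $h$ at
$\gamma y$ and using \eqref{3.4}, we obtain
\[
T_nh_n(x)-h_n(x)=e^{i\lambda_1y^2}(J_1+J_2+J_3),
\]
where
\begin{align*}
J_1&=h(\gamma y)\big(e^{\Psi_x(\theta)}-e^{px\psi(\theta)}\big),\\
J_2&=h'(\gamma y)\,\E_x\big[e^{i\theta\varepsilon_1}\eta_n\big],\\
J_3&=\E_x\big[e^{i\theta\varepsilon_1}R(\gamma y,\eta_n)\big].
\end{align*}

The first two terms are negligible. Since $1<\alpha<2$, we can choose
$\beta$ with
\[
\alpha-1+1/\alpha<\beta<\min\{\alpha,\,1+1/\alpha\}.
\]
By \eqref{2.3}, the decay of $h$ and $\beta<\alpha$,
\begin{align*}
|J_1|&\le C|h(\gamma y)|\big(|\theta|^\alpha+x|\theta|^{2\alpha-1}\big)\\
&\le Ca_n^{1/\alpha-1}|h(\gamma y)|(y^\alpha+y^{2\alpha})
\le Ca_n^{1/\alpha-1}y^\beta.
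\end{align*}
As $0<\beta-1/\alpha<1$, we have
$|h'(\gamma y)|\le C(y\wedge1)\le Cy^{\beta-1/\alpha}$. So \eqref{2.4}
gives
\[
|J_2|\le Cy^{\beta-1/\alpha}a_n^{-1}(1+x)^{1/\alpha}.
\]
Substituting $y=x/a_n$ and $n=a_n^\alpha$, we find
\[
n(|J_1|+|J_2|)\le Ca_n^{\alpha-1+1/\alpha-\beta}(1+x)^\beta.
\]
This tends to zero in $L^1(\mu)$ by Proposition~\ref{t2.3}(i).

The third term is $\E_xG_n(\eta_n)$ with
$G_n(z)=e^{i\theta(a_nz-\rho)}R(\gamma y,z)$. For fixed $x$ we have
$y\to0$ and $\theta a_n=\lambda_2xa_n^{-1/\alpha}\to0$, so
$G_n\to R(0,\cdot)=h-1$ locally uniformly. By Lemma~\ref{t2.2},
\[
ne^{i\lambda_1y^2}J_3\to f(x):=(q+px)\,\nu(h-1),\qquad
n|J_3|\le C(1+x).
\]
Hence $n(T_nh_n-h_n)\to f$ in $L^1(\mu)$. By Lemma~\ref{t3.1}, the
characteristic functions of the normalized sums converge to the right side
of \eqref{3.3} whenever $\lambda_2\ne0$.

That right side is continuous on $\R^2$, because
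$|h(y)-1|\le C(1\wedge y^2)$ locally uniformly in $(\lambda_1,\lambda_2)$,
and it equals $1$ at the origin. The missing line $\lambda_2=0$ is
therefore harmless. Indeed, tightness follows from the truncation
inequality, which involves only integrals of the characteristic functions
over small squares. Every subsequential limit then satisfies \eqref{3.3}
by continuity.

Finally, for $\lambda_2=0$ the exponent in \eqref{3.3} is a positive
multiple of $\int_0^\infty(e^{i\lambda_1u}-1)u^{-1-\alpha/2}du$. Thus
$S_1$ is one-sided stable of index $\alpha/2$, and $S_1>0$ almost surely.
\end{proof}

\begin{remark}\label{t3.4}
These are the laws found by Li and Ma (2013). In their notation
$(p,q)=\alpha^{-1}\sigma^\alpha(p_\alpha,q_\alpha)$, so \eqref{3.1} is
their (4.7), with $w^\alpha e^{-i\pi\alpha/2}$ read as $\psi(w)$. Their
variables $V_j$ have characteristic function $e^{p\psi}$. By \eqref{3.4},
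the exponent in their (4.11) is therefore
\[
\frac{a\sigma^\alpha}{\alpha^2b^2}\int[h(y)-h(\gamma y)]\,\nu(dy)
=\frac{a\sigma^\alpha(1-\gamma^\alpha)}{\alpha^2b^2}\,\nu(h-1),
\]
and the last fraction equals $q+pab^{-1}$.
\end{remark}

\section{Asymptotics of the estimators}

In this section, the initial law is again arbitrary. Take $g(x)=x$ for the
CLSEs and $g(x)=1/(1+x)$ for the WCLSEs. In both cases the normal
equations for \eqref{1.3} say that the vector of residuals is orthogonal
to $(1,\dots,1)$ and to $(g(X_0),\dots,g(X_{n-1}))$. Let $\bar X_n$,
$\bar g_n$ and $\bar\varepsilon_n$ be the averages of $X_{k-1}$,
$g(X_{k-1})$ and $\varepsilon_k$ over $1\le k\le n$, and set
\[
N_n=\sum_{k=1}^n\big(g(X_{k-1})-\bar g_n\big)\varepsilon_k,\qquad
D_n=\sum_{k=1}^n\big(g(X_{k-1})-\bar g_n\big)X_{k-1}.
\]
If $D_n\ne0$, the unique solution $(\gamma_n,\rho_n)$ is given by
\begin{equation}\label{4.1}
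\gamma_n-\gamma=N_n/D_n,\qquad
\rho_n-\rho=\bar\varepsilon_n-\bar X_n(\gamma_n-\gamma).
\end{equation}
By Proposition~\ref{t2.3} and \eqref{1.2}, we have $\bar X_n\to a/b$ and
$\bar\varepsilon_n\to0$ almost surely. The map
$(\gamma,\rho)\mapsto(b,a)$ is smooth on $(0,1)\times\R$, with
differential
\begin{equation}\label{4.2}
db=-e^b\,d\gamma,\qquad
da=\frac ab\,db+\frac{b\,d\rho+a\,d\gamma}{1-\gamma}.
\end{equation}
So the estimators of all four parameters are strongly consistent as soon
as $N_n/D_n\to0$ almost surely. Limit laws pass from $(\gamma,\rho)$ to
$(b,a)$ by \eqref{4.2} and the delta method.

\begin{theorem}\label{t4.1}
Let $1<\alpha\le2$. The WCLSEs of $(\gamma,\rho)$ and $(b,a)$ are strongly
consistent. With $(U_1,U_2)$ as in \eqref{3.1}, put
\[
\ell=\int\frac{\mu(dx)}{1+x},\qquad F=(1+ab^{-1})\ell-1,\qquad
W=\frac{\ell U_1-U_2}{F}.
\]
Then
\begin{align*}
n^{(\alpha-1)/\alpha}(\check\gamma_n-\gamma,\check\rho_n-\rho)
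&\dto\big(W,\ U_1-ab^{-1}W\big),\\
n^{(\alpha-1)/\alpha}(\check b_n-b,\check a_n-a)
&\dto\Big(-e^bW,\ \frac{bU_1}{1-e^{-b}}-ab^{-1}e^bW\Big).
\end{align*}
\end{theorem}

\begin{proof}
As $\mu$ is not a point mass, Jensen's inequality gives $F>0$. By
Proposition~\ref{t2.3}(iii), almost surely $\bar g_n\to\ell$ and
\[
D_n/n=1-\bar g_n(1+\bar X_n)\to-F.
\]
The stationary chain is ergodic, as shown in the proof of that
proposition, and $\varepsilon_1/(1+X_0)$ has mean zero under it.
Birkhoff's theorem and Proposition~\ref{t2.3}(ii) thus give $N_n/n\to0$
almost surely, which proves consistency.

By Theorem~\ref{t3.2},
$a_n^{-1}(N_n,n\bar\varepsilon_n)\dto(U_2-\ell U_1,U_1)$. Since
$n/a_n=n^{(\alpha-1)/\alpha}$, the two limits follow from \eqref{4.1} and
\eqref{4.2}.
\end{proof}

The identities $U_1-ab^{-1}W=F^{-1}[(\ell-1)U_1+ab^{-1}U_2]$ and
$bF=a\ell+b(\ell-1)$ turn these limits into the expressions in Theorems
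5.2 and 5.3 of Li and Ma (2013). The next theorem contains their Theorems
5.4 and 5.5.

\begin{theorem}\label{t4.2}
For $1<\alpha\le2$, the CLSEs of $(\gamma,\rho)$ and $(b,a)$ are strongly
consistent. For $1<\alpha<2$, with $(S_1,S_2)$ as in \eqref{3.3},
\begin{align*}
n^{(\alpha-1)/\alpha^2}(\hat\gamma_n-\gamma,\hat\rho_n-\rho)
&\dto\frac{S_2}{S_1}\,(1,-ab^{-1}),\\
n^{(\alpha-1)/\alpha^2}(\hat b_n-b,\hat a_n-a)
&\dto-e^b\,\frac{S_2}{S_1}\,(1,ab^{-1}).
\end{align*}
\end{theorem}

\begin{proof}
Here
\[
N_n=\sum_{k=1}^nX_{k-1}\varepsilon_k-n\bar X_n\bar\varepsilon_n,\qquad
D_n=\sum_{k=1}^nX_{k-1}^2-n\bar X_n^2.
\]
Let $A_n=\sum_{k=1}^n(1+X_{k-1})^2\ge n$ and
$\beta=2\alpha/(\alpha+1)\in(1,\alpha)$, so that $\beta+\beta/\alpha=2$.
By Lemma~\ref{t2.1}, the variables $\xi_k=X_{k-1}\varepsilon_k/A_k$ are
martingale differences with
\[
\sum_{k\ge1}\E\big[|\xi_k|^\beta\,\big|\,X_0,\dots,X_{k-1}\big]
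\le C\sum_{k\ge1}\frac{A_k-A_{k-1}}{A_k^\beta}
\le C\Big(1+\int_1^\infty\frac{du}{u^\beta}\Big)<\infty.
\]
Chow's theorem states that a martingale converges almost surely if its
differences have summable conditional absolute moments of some order in
$[1,2]$ (Hall and Heyde, 1980, Theorem 2.17). Hence $\sum\xi_k$ converges.
Kronecker's lemma and $\bar\varepsilon_n\to0$ now give $N_n/A_n\to0$
almost surely.

By Proposition~\ref{t2.3}, the ratio $D_n/n$ tends almost surely to the
variance of $\mu$, which lies in $(0,\infty]$; if it is infinite, apply
(iii) to $x^2\wedge K$ and let $K\to\infty$. Since
$A_n=D_n+n(1+\bar X_n)^2$, we get $A_n=O(D_n)$ almost surely. So
$N_n/D_n\to0$, which proves consistency.

Now let $\alpha<2$. By Theorem~\ref{t3.2}, the sequence
$n\bar\varepsilon_n/a_n$ is tight. As $a_n=o(c_n)$ and $n=o(a_n^2)$,
Theorem~\ref{t3.3} gives
\[
(D_n/a_n^2,\ N_n/c_n)\dto(S_1,S_2),\qquad S_1>0.
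\]
Moreover, $a_n^2/c_n=n^{(\alpha-1)/\alpha^2}=o(n/a_n)$, so
$n^{(\alpha-1)/\alpha^2}\bar\varepsilon_n\to0$ in probability. The two
limits follow from \eqref{4.1} and \eqref{4.2}.
\end{proof}

\section*{References}

\begingroup
\small\parindent=0pt\parskip=4pt

Barczy, M., Basrak, B., Kevei, P., Pap, G.\ and Planini\'c, H.\ (2021).
Statistical inference of subcritical strongly stationary Galton--Watson
processes with regularly varying immigration. \textit{Stochastic Process.\
Appl.}\ \textbf{132}. arXiv:1910.01420.

Basrak, B.\ and Segers, J.\ (2009). Regularly varying multivariate time
series. \textit{Stochastic Process.\ Appl.}\ \textbf{119}, 1055--1080.

Buraczewski, D., Damek, E.\ and Guivarc'h, Y.\ (2010). Convergence to
stable laws for a class of multidimensional stochastic recursions.
\textit{Probab.\ Theory Related Fields} \textbf{148}, 333--402.

Cox, J.C., Ingersoll, J.E.\ and Ross, S.A.\ (1985). A theory of the term
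structure of interest rates. \textit{Econometrica} \textbf{53}, 385--407.

El Machkouri, M., Jakubowski, A.\ and Voln\'y, D.\ (2020). Stable limits
for Markov chains via the Principle of Conditioning. \textit{Stochastic
Process.\ Appl.}\ \textbf{130}. arXiv:1808.04329.

Fu, Z.\ and Li, Z.\ (2010). Stochastic equations of non-negative processes
with jumps. \textit{Stochastic Process.\ Appl.}\ \textbf{120}, 306--330.

Hall, P.\ and Heyde, C.C.\ (1980). \textit{Martingale Limit Theory and Its
Application}. Academic Press, New York.

Kawazu, K.\ and Watanabe, S.\ (1971). Branching processes with immigration
and related limit theorems. \textit{Theory Probab.\ Appl.}\ \textbf{16},
36--54.

Klimko, L.A.\ and Nelson, P.I.\ (1978). On conditional least squares
estimation for stochastic processes. \textit{Ann.\ Statist.}\ \textbf{6},
629--642.

Kurtz, T.G.\ (1973). A limit theorem for perturbed operator semigroups
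with applications to random evolutions. \textit{J.\ Funct.\ Anal.}\
\textbf{12}, 55--67.

Li, Z.\ and Ma, C.\ (2013). Asymptotic properties of estimators in a
stable Cox-Ingersoll-Ross model. arXiv:1301.3243. Published in
\textit{Stochastic Process.\ Appl.}\ \textbf{125} (2015). Our citations
refer to the arXiv text.

Mirek, M.\ (2011). Heavy tail phenomenon and convergence to stable laws
for iterated Lipschitz maps. \textit{Probab.\ Theory Related Fields}
\textbf{151}. arXiv:0907.2261.

Overbeck, L.\ and Ryd\'en, T.\ (1997). Estimation in the
Cox-Ingersoll-Ross model. \textit{Econometric Theory} \textbf{13},
430--461.

Sato, K.\ (1999). \textit{L\'evy Processes and Infinitely Divisible
Distributions}. Cambridge University Press.

Wei, C.Z.\ and Winnicki, J.\ (1990). Estimation of the means in the
branching process with immigration. \textit{Ann.\ Statist.}\ \textbf{18},
1757--1773.

\endgroup

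\end{document}
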